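\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{qu}[equation]{Question}

\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Sig}{\mathsf{\Sigma}}
\newcommand{\pos}{\mathsf{p}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
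\newcommand{\half}{\tfrac12}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\title[Weakly isotropic forms over function fields]{Weakly isotropic forms over function fields in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In transcendence degree $d\geq 1$ over a hereditarily pythagorean field, minimal weakly isotropic quadratic forms have dimension at most $d+1$. If $d\geq 2$ and the base field is uniquely ordered, they have dimension at most $d$. Either bound is attained when it equals $3$ or a power of $2$. In particular, some torsion forms over $\rr(X,Y,Z)$ and over $\rr(\!(t)\!)(X,Y)$ are not sums of binary torsion forms. For real function fields over $\rr$ we find the optimal bound for almost all $d$: it arises from $d$ by keeping the two leading nonzero binary digits.

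\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E81, 12D15, 12J10, 14P25
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a real field, that is, a field in which $-1$ is not a sum of squares. A regular quadratic form over $F$ is a \emph{torsion form} if some multiple of it is hyperbolic, and it is \emph{weakly isotropic} if some multiple of it is isotropic. Arason and Pfister \cite{AP77} asked when every torsion form over $F$ is \emph{strongly balanced}, meaning an orthogonal sum of binary torsion forms.

Becher \cite{Bec06} gave this problem a quantitative form. A weakly isotropic form is \emph{minimal} if none of its proper subforms is weakly isotropic, and $w(F)$ denotes the supremum of the dimensions of the minimal forms over $F$. One has $w(F)=2$ exactly when all torsion forms over $F$ are strongly balanced; see \cite[Satz 4]{AP77} and \cite[Cor.~2.5]{AB26}.

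A real field $K$ is \emph{hereditarily pythagorean} if sums of squares are squares in every finite real extension of $K$. Examples are $\rr$ and $\rr(\!(t_1)\!)\dots(\!(t_r)\!)$. Archita and Becher \cite{AB26} recently proved that $w(F)=2$ when $F$ is real and of transcendence degree $1$ over such a field. In transcendence degree $d\geq 2$ over a real closed field, \cite[Theorem 3.5]{Bec06} gives $w(F)\leq 2^{d-1}$. In the other direction, the construction of Arason and Pfister gives $w(F)\geq 3$ for $\qq(X,Y)$, for $\rr(X_1,\dots,X_4)$ and for $\rr(\!(t)\!)(X_1,X_2,X_3)$; see \cite[Example 2.8]{AB26}.

We extend the theorem of Archita and Becher to every transcendence degree. A valuation is called \emph{real} if its residue field is real.

\begin{thmA}
Let $K$ be a hereditarily pythagorean field and $F/K$ a real field extension of transcendence degree $d\geq 1$.
\begin{enumerate}[$(a)$]
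\item We have $w(F)\leq d+1$. Equality holds for $F=K(X_1,\dots,X_d)$ if $d+1$ is $3$ or a power of $2$ and $K$ has a real valuation whose value group is not $2$-divisible.
\item If $K$ has only one ordering and $d\geq 2$, then $w(F)\leq d$. Equality holds if $F/K$ is finitely generated and $d$ is $3$ or a power of $2$.
\end{enumerate}
\end{thmA}

A valuation as in $(a)$ exists whenever $K$ has more than two orderings. For such $K$, the decomposition of all torsion forms is therefore guaranteed in transcendence degree $d$ if and only if $d\leq 1$. For uniquely ordered $K$, it is guaranteed if and only if $d\leq 2$. Our examples also answer \cite[Questions 2.9 and 2.10]{AB26}; see Example \ref{E:three}.

Theorem A suggests that $w(\rr(X_1,\dots,X_d))=d$ for all $d\geq 2$. This turns out to be false for almost all $d$. Let $\beta(d)$ denote the largest integer $\leq d$ with at most two nonzero binary digits.

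\begin{thmB}
Let $F/\rr$ be a finitely generated real field extension of transcendence degree $d\geq 1$. Then $w(F)\leq\beta(d+2)$. If $\mu>\nu$ are natural numbers with $2^\mu+2^\nu+\mu\leq d\leq 2^\mu+2^{\nu+1}-3$, then
$$w(F)=\beta(d)=2^\mu+2^\nu\,.$$
This covers all but $O((\log D)^3)$ of the integers $d\leq D$.
\end{thmB}

For instance, for $d=3,4,16,29,32$ we obtain $w(F)=3,4,16,24,32$, respectively. We do not determine $w(F)$ for every $d$, nor for every base field. The cases left open are listed at the end.

The upper bounds in Theorem A are Theorems \ref{T:d+1} and \ref{T:d}. As in \cite{AB26}, we rely on Br\"ocker's description of hereditarily pythagorean fields \cite{Bro76}. In place of a local-global principle for curves we use Prestel's semiorderings, so the case $d=1$ receives a different proof. The lower bounds are contained in Theorem \ref{T:lower}. They come from a parity count of intersection points, in forms of the same shape as those in \cite[Satz 2]{AP77}. The upper bound in Theorem B is Theorem \ref{T:binary}. It combines Steenrod squares with the relative Nash--Tognoli Theorem.

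For background on quadratic forms we refer to \cite{Lam05}, and for valuations to \cite{EP05}.

\section{Semiorderings and minimal forms}

Throughout, $F$ is a real field and $\Sig(F)$ is its group of nonzero sums of squares. For a form $\vf$, we write $\D(\vf)$ for its set of nonzero values and $N\times\vf$ for the orthogonal sum of $N$ copies of $\vf$.

A \emph{semiordering} of $F$ is a subset $S$ with $S+S\subseteq S$, $F^2S\subseteq S$, $S\cup -S=F$ and $S\cap -S=\{0\}$. We do not require that $1\in S$, so $cS$ is again a semiordering for $c\in F^\times$. The semiorderings form a compact subspace of $\{0,1\}^F$. We write $a<_Sb$ if $b-a\in S\setminus\{0\}$. Such inequalities can be added, and they can be multiplied by elements of $\Sig(F)$. Since $S\setminus\{0\}$ is closed under inversion and $a-a^2=(a^{-1}+(1-a)^{-1})^{-1}$, we have
\begin{equation}\label{square}
0<_Sa<_S1\quad\Longrightarrow\quad a^2<_Sa\,.
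\end{equation}
By Sylvester's argument, the number $\pos_S(\vf)$ of entries in $S$ of a diagonalization of $\vf$ depends only on $\vf$ and $S$. Prestel \cite[\S 2]{Pre84} showed that $\vf$ is weakly isotropic if and only if $\pos_S(\vf)>0$ for every semiordering $S$.

If $\la a_1,\dots,a_n\ra$ is minimal, then $\sum a_it_i=0$ for certain $t_i\in\Sig(F)$. Hence every minimal form of dimension $n\geq 3$ can be written as
\begin{equation}\label{shape}
\vf=\la b_1t_1,\dots,b_nt_n\ra\quad\text{with}\quad b_i\in F^\times,\quad \textstyle\sum_i b_i=0,\quad t_i\in\Sig(F)\,.
\end{equation}
Conversely, any form of this shape is weakly isotropic. From now on, $\vf$ denotes a form as in \eqref{shape} with $n\geq 3$.

The next statement is an analogue in arbitrary dimension of the isotropy criterion for Pfister forms in \cite[Prop.~2.4]{AB26}.

\begin{prop}\label{P:iso}
Write $\la b_1,\dots,b_n\ra\simeq\la 1,-1\ra\perp\psi$. Then $\vf$ is minimal if and only if $\D(\vf)\cap\D(N\times\psi)=\emptyset$ for all $N\geq 1$.
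\end{prop}
\begin{proof}
We have $\pos_S(\vf)=\pos_S(\psi)+1$ for every semiordering $S$. Let $c\in\D(\vf)$ and write $\vf\simeq\vartheta\perp\la c\ra$. Then $\pos_S(\vartheta)=0$ if and only if $\pos_S(\psi)=0$ and $c\in S$. Thus $\vartheta$ is weakly isotropic if and only if $\psi\perp\la -c\ra$ is. The latter means that $c\in\D(N\times\psi)$ for some $N$. Finally, every proper subform of $\vf$ is contained in some $\vartheta$ of this kind.
\end{proof}

\begin{cor}\label{C:odd}
A minimal form of dimension at least $3$ stays minimal under purely transcendental extensions, extensions of odd degree, and directed unions of these.
\end{cor}
\begin{proof}
The condition in Proposition \ref{P:iso} says that $\vf\perp-(N\times\psi)$ is anisotropic for all $N$. These extensions preserve anisotropy, in the case of odd degree by Springer's Theorem.
\end{proof}

We say that a semiordering $S$ has \emph{type $i$} if $-b_j/b_i\in S$ for all $j\neq i$. These $n-1$ elements add up to $1$, so then $1\in S$ and $0<_S-b_j/b_i<_S1$.

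By a \emph{system of weights} we mean elements $u_1,\dots,u_n\in\Sig(F)$ with sum $1$ such that $u_i>_S\half$ for every $i$ and every $S$ of type $i$. For such $S$, we get from \eqref{square} that $\sum_{j\neq i}(b_j/b_i)^2<_S1$. Hence
$$\omega_i=b_i^2/(b_1^2+\dots+b_n^2)\qquad(1\leq i\leq n)$$
is a system of weights.

\begin{prop}\label{P:semi}
Assume that $\vf$ is minimal. Let $u_1,\dots,u_n$ be a system of weights, and let $s_1\in t_1F^2,\dots,s_n\in t_nF^2$, not all zero. Then there exist an index $i$ with $s_i\neq 0$ and a semiordering $S$ of type $i$ such that
$$s_j/s_i<_S(u_j/u_i)^N\quad\text{for all }j\neq i\text{ and all }N\in\nat\,.$$
\end{prop}
\begin{proof}
Write $s_j=x_j^2t_j$ and $\vf\simeq\la b_1/t_1,\dots,b_n/t_n\ra$, with orthogonal basis $e_1,\dots,e_n$. Since $\vf$ is minimal and $n\geq 3$, it is anisotropic. Its restriction to the hyperplane $\sum x_jy_j=0$ is therefore a regular proper subform, hence negative definite at some semiordering $S'$. Choose $i$ with $b_i\in S'$. Then $e_i$ is not in the hyperplane, so $x_i\neq 0$. For $j\neq i$, evaluating at $x_je_i-x_ie_j$ gives $b_is_j+b_js_i<_{S'}0$. Thus $S=b_i^{-1}S'$ contains $1$ and satisfies $s_j/s_i<_S-b_j/b_i$. It follows that $S$ has type $i$ and that $s_j/s_i<_S1$.

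We apply this to the elements $s_j/u_j^{2N}$. For every $N$ we obtain an index $i$ with $s_i\neq 0$ and a semiordering $S$ of type $i$ with $s_j/s_i<_S(u_j/u_i)^{2N}$ for all $j\neq i$. Some index $i$ occurs for infinitely many $N$. For $S$ of type $i$ we have $u_j/u_i<_S1$, so the powers of $u_j/u_i$ decrease. The claim now follows by compactness.
\end{proof}

\section{Real places and minimal forms}

Let $M(F)$ be the set of places $\xi:F\to\rr\cup\{\infty\}$. We write $\OO_\xi$ and $v_\xi$ for the valuation ring and the valuation of $\xi$, and we set $H(F)=\bigcap_\xi\OO_\xi$. The following facts on this \emph{real holomorphy ring} can be found in \cite{Bec82}. Its localizations at prime ideals are real valuation rings of $F$. Each maximal ideal is the kernel of some $\xi\in M(F)$, and the localization there is $\OO_\xi$. The set $M(F)$ is compact for the coarsest topology that makes the maps $\xi\mapsto\xi(a)$ with $a\in H(F)$ continuous.

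For every semiordering $S$ with $1\in S$, there exists $\xi\in M(F)$ with $\xi(a)\geq 0$ for all $a\in S\cap\OO_\xi$; see \cite[\S 7]{Pre84} or \cite[\S 5.3]{PD01}. For a sum of squares $s$, we then have
\begin{equation}\label{convex}
s<_Sa\quad\Longrightarrow\quad v_\xi(s)\geq v_\xi(a)\,.
\end{equation}
Indeed, if $s\neq 0$, then $a/s-1\in S$, so that $\xi(a/s)\neq 0$.

We fix a system of weights $u_1,\dots,u_n$. These lie in $H=H(F)$. For $i\neq j$ we set
$$h_{ij}=(u_i-\half)^4+(u_j-\half)^4\,.$$
These elements are nonzero. For distinct pairs $\{i,j\}$ they are comaximal in $H$, because no place takes the value $\half$ on three of the weights.

\begin{prop}\label{P:place}
Assume that $\vf$ is minimal. Let $s_1\in t_1F^2,\dots,s_n\in t_nF^2$, not all zero. Then there exist $\xi\in M(F)$ and an index $i$ with $s_i\neq 0$, $\xi(u_i)\geq\half$ and $s_1/s_i,\dots,s_n/s_i\in\OO_\xi$ such that the following holds. If $j\neq i$ and $\xi(s_j/s_i)\neq 0$, then $\xi(u_i)=\xi(u_j)=\half$ and
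$$v_\xi(1-s_j/s_i)<\min\{v_\xi(h_{ij}),v_\xi(s_k/s_i)\}\quad\text{for all }k\neq i,j\,.$$
\end{prop}
\begin{proof}
Take $i$ and $S$ from Proposition \ref{P:semi}, a place $\xi$ associated with $S$, and $v=v_\xi$. Then $\xi(u_i)\geq\half$. By \eqref{convex} we have $v(s_k/s_i)\geq Nv(u_k)\geq 0$ for all $k\neq i$ and all $N$.

Let $j\neq i$ with $\xi(s_j/s_i)\neq 0$. As $0<\xi(s_j/s_i)\leq\xi(u_j/u_i)^N$ for all $N$, we have $\xi(u_i)=\xi(u_j)=\half$. The element $\eta=1-u_j/u_i$ satisfies $0<_S\eta<_S1$ and $v(\eta)>0$. With $\sigma=\sum_{k\neq i,j}u_k$ we have
$$2u_i-1=u_i\eta-\sigma\qquad\text{and}\qquad 2u_j-1=-u_i\eta-\sigma\,.$$
Let $k\neq i,j$. The first equation shows that $u_k<_Su_i\eta$, so $v(u_k)\geq v(\eta)$. It follows that $v(h_{ij})\geq 4v(\eta)$ and $v(s_k/s_i)\geq 4v(\eta)$. On the other hand, $\eta^2<_S\eta<_S1-s_j/s_i$, whence $v(1-s_j/s_i)\leq 2v(\eta)$.
\end{proof}

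\begin{cor}\label{C:crit}
Let $s_k\in t_kF^{\times 2}\cap H$ for $1\leq k\leq n$. For $i\neq j$, let $I_{ij}$ be the ideal of $H$ generated by $h_{ij}$ and the $s_k$ with $k\neq i,j$. Assume the following:
\begin{enumerate}[$(a)$]
\item For all $i\neq j$, the images of $s_i$ and $s_j$ in $H/I_{ij}$ are equal and invertible.
\item Whenever $\xi\in M(F)$ and $\xi(u_i)\geq\half$, we have $v_\xi(s_j)\leq v_\xi(s_i)$ for some $j\neq i$.
\end{enumerate}
Then $\vf$ is not minimal.
\end{cor}
\begin{proof}
Suppose that $\vf$ is minimal. Take $\xi$ and $i$ from Proposition \ref{P:place} and $j$ from $(b)$. Then $0\leq v_\xi(1-s_j/s_i)<v_\xi(g)$ for all $g\in I_{ij}$. In particular $\xi$ vanishes on $I_{ij}$, so $v_\xi(s_i)=0$ by $(a)$. Hence $s_i-s_j\notin I_{ij}$, which contradicts $(a)$.
\end{proof}

\section{Function fields over hereditarily pythagorean fields}

In this section, $K$ is a hereditarily pythagorean field. By \cite[Prop.~3.5]{Bro76}, it has a henselian valuation $v$ whose residue field is real with at most two orderings. If $K$ has more than two orderings, then $vK\neq 2vK$, by the Baer--Krull Theorem. Every real place of $K$ factors through the residue field of $v$, so $|M(K)|\leq 2$.

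Hence $\OO=H(K)$ is a finite intersection of valuation rings, and thus a semilocal B\'ezout domain. A polynomial over $\OO$ is \emph{primitive} if its coefficients generate $\OO$. Every nonzero polynomial over $K$ is a scalar multiple of a primitive one. For a primitive polynomial $p$ in $d$ variables, the points $\lambda\in\qq^d$ with $p(\lambda)\in\OO^\times$ are dense in $\rr^d$.

Let $F/K$ be a real extension of transcendence degree $d\geq 1$. A minimal form over $F$ is already defined and minimal over some finitely generated subextension. To bound $w(F)$, we may and do assume that $F/K$ is finitely generated. As before, $H=H(F)$.

\begin{lem}\label{L:sqrt}
Let $z=(z_1,\dots,z_d)\in F^d$ and $f\in\Sig(F)$. There is a primitive polynomial $p$ with the following property. For every $\lambda\in\qq^d$ with $p(\lambda)\in\OO^\times$, there exists $c\in F$ such that
$$c^2/f-1\in(z_1-\lambda_1,\dots,z_d-\lambda_d)\OO_\xi\quad\text{for all $\xi\in M(F)$ with $\xi(z)=\lambda$}\,.$$
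\end{lem}
\begin{proof}
If $p(z)=0$ for some primitive $p$, then this $p$ will do, as there are no such places $\xi$. So let $z$ be a transcendence basis of $F/K$.

The localization $\OO(z)$ of $\OO[z]$ at the primitive polynomials is the intersection of finitely many Gauss valuation rings. Their residue characteristic is $0$ and their value groups come from $K$. By Abhyankar's Lemma, there is a finite Galois extension $K'/K$ such that all their extensions to $K'(z)$ are unramified in $F'=F\otimes_KK'$. There is no defect, so the integral closure of $\OO(z)$ in $F'$ is finite \'etale over its integral closure in $K'(z)$. Let $\OO'$ be the integral closure of $\OO$ in $K'$. Clearing denominators in a basis and in the inverse of its discriminant, we find a primitive $p\in\OO[z]$ such that the integral closure $B'$ of $\OO'[z,1/p]$ in $F'$ is finite \'etale over $\OO'[z,1/p]$. Its ring of Galois invariants $B$ is the integral closure of $\OO[z,1/p]$ in $F$.

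The integral closure of $\OO(z)$ in $F$ is a B\'ezout domain. After multiplying $f$ by a square and $p$ by a primitive polynomial, we may therefore assume that $f$ is the sum of the squares of elements of $B$ that generate the unit ideal.

Let $p(\lambda)\in\OO^\times$ and $\mf a=(z_1-\lambda_1,\dots,z_d-\lambda_d)$. The ring $B'/\mf aB'$ is finite \'etale over $\OO'$, so it is the integral closure of $\OO$ in an \'etale $K$-algebra. By averaging, $B/\mf aB$ is its ring of Galois invariants. Hence $B/\mf aB=\prod_l\OO_l$, where $\OO_l$ is the integral closure of $\OO$ in a finite extension $L_l/K$. If $L_l$ is real, then it is pythagorean, so $f$ is a square in $\OO_l$. Choose $c\in B$ with $c^2=f$ in all these factors.

Let $\xi(z)=\lambda$. Then $B\subseteq\OO_\xi$ and $f\in\OO_\xi^\times$. The map from $B/\mf aB$ to the local ring $\OO_\xi/\mf a\OO_\xi$ factors through some $\OO_l$. This Pr\"ufer domain then has a homomorphism to $\rr$, so $L_l$ is real. Thus $c^2-f\in\mf a\OO_\xi$.
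\end{proof}

We write $t_i=\sum_my_{im}^2$ and set $\Lambda_i=\sum_mHy_{im}$. To $x_i\in\Lambda_i$ we attach
$$s_i=x_i^2/t_i=\textstyle\sum_m(x_iy_{im}/t_i)^2\in H\,.$$
By a \emph{model} we mean a finitely generated $\OO$-subalgebra $A$ of $H$ that contains all $y_{im}y_{im'}/t_i$. Then $\Lambda_i^A=\sum_mAy_{im}$ is an invertible $A$-module with square $t_iA$, and a section $x_i\in\Lambda_i^A$ has the same zeros in $\Spec A$ as $s_i$.

Let $X_A$ be the union of the fibres of $\Spec A\to\Spec\OO$ over the kernels of the real places of $K$. It contains the \emph{centre} $\ker(\xi|_A)$ of every $\xi\in M(F)$. Any $d+1$ elements of $A$ satisfy a primitive polynomial relation, so these fibres have dimension at most $d$. Dimensions of subsets of $X_A$ are taken fibrewise.

\begin{lem}\label{L:gp}
Let $A$ be a model, $Y\subseteq X_A$ locally closed of dimension at most $e$, and $\rho\in A\setminus\{0\}$ without zeros on $Y$. Let finitely many sections be given, each in one of the $\Lambda_i^A$. By adding to each section an element of the respective $\rho\Lambda_i^A$, one can achieve that they are nonzero and that, for all $r$, any $r$ of them have a common zero set in $Y$ of dimension at most $e-r$.
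\end{lem}
\begin{proof}
Let $x\in\Lambda_i^A$ and $\tau\in\Spec A$ with $\rho\notin\tau$. In the $\qq$-span of the $y_{im}$, those $y$ for which $x+\rho y$ vanishes at $\tau$ lie in a proper affine subspace. So we can avoid vanishing at finitely many such points. We treat the sections one after another. Each time we avoid the generic point of $\Spec A$ and the generic points of the common zero sets in $Y$ of all subsets of the previous sections.
\end{proof}

If $K$ is real closed, then $\OO$ is a henselian valuation ring with real closed residue field $k\subseteq\rr$. In this case we will use the following fact \cite[18.5.11]{EGA}.
\begin{equation}\label{split}
\parbox{0.82\textwidth}{If $C$ is a finitely generated $\OO$-algebra and $\tau$ is an isolated point of its closed fibre, then $C_\tau$ is finite over $\OO$ and a direct factor of $C$.}
\end{equation}

\begin{prop}\label{P:glue}
Let $n\geq d+2$, or let $n=d+1$ and $K$ be real closed. Fix a system of weights. Assume that for each pair $\{i,j\}$ there are $x_1\in\Lambda_1,\dots,x_n\in\Lambda_n$, depending on the pair, such that $s_is_j$ is the square of a unit in $H/\sqrt{I_{ij}}$. Then $\vf$ is not minimal.
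\end{prop}
\begin{proof}
Square roots of units lift modulo nilpotent elements. So after multiplying $x_j$ by an element of $H$, condition $(a)$ of Corollary \ref{C:crit} holds for the pair $\{i,j\}$. This condition depends only on the classes of the $x_l$ modulo $h_{ij}\Lambda_l$. By the Chinese Remainder Theorem, a single tuple $(x_1,\dots,x_n)$ satisfies $(a)$ for all pairs, and we may still change it modulo $\rho=\prod_{i<j}h_{ij}$.

At places $\xi$ with $\xi(\rho)=0$, condition $(b)$ follows from $(a)$. Indeed, if also $\xi(u_i)\geq\half$, then $\xi(h_{ij})=0$ for some $j$. By $(a)$, the $s_l$ with $l\neq i$ then do not all vanish at $\xi$.

Choose a model $A$ that contains the weights and satisfies $x_l\in\Lambda_l^A$ for all $l$. We apply Lemma \ref{L:gp} to $x_1,\dots,x_n$, with $e=d$ and $Y=\{\tau\in X_A\mid\rho\notin\tau\}$. If $n\geq d+2$, then no $n-1$ of the $s_l$ have a common zero in $Y$. Hence $(b)$ holds everywhere, and we are done.

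Now let $n=d+1$ and $K$ be real closed. The ideal $J_i=(s_j\mid j\neq i)$ of $A$ has finitely many zeros in $Y$. Let $T_i$ be the set of those which are the centre of a place $\xi$ with $\xi(u_i)\geq\half$. A point of $T_i$ has residue field $k$, so all places with this centre agree on $A$. By \eqref{split}, there is $e_i\in A$ whose image in $A/J_i$ is $0$ in the local factors at the points of $T_i$ and $1$ in the complementary factor.

Set $G_i=e_i^2+\sum_{j\neq i}s_j$. A place vanishes on $G_i$ if and only if its centre lies in $T_i$. Hence $G_i+\rho\in H^\times$, and $g_i=G_i/(G_i+\rho)$ lies in $1+\rho H$. Therefore the tuple $(g_1x_1,\dots,g_nx_n)$ still satisfies $(a)$.

We check $(b)$ for this tuple at a place $\xi$ with $\xi(\rho)\neq 0$ and $\xi(u_i)\geq\half$. For $j\neq i$ we have $\xi(u_j)<\half$, so the centre of $\xi$ is not in $T_j$, and $g_j\in\OO_\xi^\times$. If $\xi$ does not vanish on $J_i$, there is nothing more to show. Otherwise its centre lies in $T_i$. Then $e_i\in J_i\OO_\xi$, so $g_i^2s_i\in J_i\OO_\xi$. This ideal is generated by $g_j^2s_j$ for some $j\neq i$. Thus $(b)$ holds, and Corollary \ref{C:crit} applies.
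\end{proof}

\begin{thm}\label{T:d+1}
We have $w(F)\leq d+1$.
\end{thm}
\begin{proof}
Let $n\geq d+2$ and take the weights $\omega_1,\dots,\omega_n$. By symmetry, it suffices to verify the hypothesis of Proposition \ref{P:glue} for the pair $\{n-1,n\}$.

By Lemma \ref{L:gp} there are nonzero $x_l\in\Lambda_l$ for $l\leq n$ and $x_l'\in\Lambda_l$ for $l\leq d$ such that no $d+1$ of these sections have a common zero on $M(F)$. We apply Lemma \ref{L:sqrt} to $z_l=x_l/x_l'$ and $f=s_{n-1}s_n$. Since $M(F)$ is compact, every sufficiently small $\lambda\in\qq^d$ has the following property: at a common zero of the $d$ sections $x_l-\lambda_lx_l'$, none of $x_{n-1},x_n,x_1',\dots,x_d'$ vanishes. We choose such a $\lambda$ with $p(\lambda)\in\OO^\times$, take $c$ from Lemma \ref{L:sqrt}, and replace $x_l$ by $x_l-\lambda_lx_l'$ for $l\leq d$. Now $s_l=(z_l-\lambda_l)^2x_l'^2/t_l$ for $l\leq d$, and these elements lie in $I=I_{n-1,n}$.

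Suppose that $\xi\in M(F)$ vanishes on $I$. Then $\xi(z)=\lambda$ and $f\in\OO_\xi^\times$. Hence $c\in\OO_\xi^\times$ and $c^2-f\in\sqrt{I\OO_\xi}$. The localizations of $H$ at the maximal ideals containing $I$ are among these rings $\OO_\xi$. Unless $I=H$, in which case there is nothing to prove, $c$ is thus a unit of $(1+I)^{-1}H$. Its image in $H/\sqrt I$ is a square root of $f$.
\end{proof}

Suppose now that $K$ has only one ordering. Then $K(\sqrt{-1})$ is quadratically closed. Its absolute Galois group is abelian by \cite[Chap.~III, Theorem 1]{Bec78}, and hence of odd order. Consequently, every finite real extension $L/K$ has odd degree, and so does $FL/F$ if $FL$ is real.

\begin{thm}\label{T:d}
If $K$ has only one ordering and $d\geq 2$, then $w(F)\leq d$.
\end{thm}
\begin{proof}
By Corollary \ref{C:odd} and the preceding remark, we may assume that $K$ is real closed. By Theorem \ref{T:d+1}, it remains to treat $n=d+1$. Fix a model $A$. We claim that there are a system of weights and an element $p\in A$ such that $p\in\sqrt{h_{ij}H}$ for all $i\neq j$ and the zero set $Y$ of $p$ in $X_A$ has dimension at most $d-1$.

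If $\dim X_A<d$, we take $p=0$. Otherwise, Noether normalization gives $z\in A^d$ such that $A\otimes_\OO k$ is finite over the polynomial ring generated by the residues of $z_1,\dots,z_d$. Then $z$ is a transcendence basis of $F/K$, and every primitive $p\in\OO[z]$ satisfies the condition on the dimension.

Let $i<j$. Put $y=\omega_i-\omega_j$, or $y=1$ if this difference is zero. Then $y>_S0$ for $S$ of type $i$, and $y<_S0$ for $S$ of type $j$. (If $\omega_i=\omega_j$, there are no such $S$.) Take a nontrivial relation $\sum_mc_mp_m(z)y^m=0$ with $c_m\in K^\times$ and $p_m$ primitive, where $m$ runs over a finite set. Let $p_{ij}=\prod_mp_m(z)$, let $C\subseteq K$ be the set of the positive elements $|c_m/c_{m'}|^{1/(m'-m)}$ with $m<m'$, and set
$$\theta_{ij}=-\theta_{ji}=\frac{1}{|C|}\sum_{c\in C}\frac{cy}{c^2+y^2}\,.$$
All summands lie in $H\cap y\Sig(F)$, and $|\theta_{ij}|\leq\half$ at every ordering. Consider a prime ideal of $H$ that does not contain $p_{ij}$, and its valuation $v$. Two terms of the relation have equal value, so $v(y)=v(c)$ for some $c\in C$. As $v$ is real, the summand for this $c$ has value $0$, and hence so has $\theta_{ij}$. Thus $p_{ij}\in\sqrt{\theta_{ij}H}$.

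Now set
$$u_i=\omega_i\Big(1+\sum_{j\neq i}\omega_j\theta_{ij}\Big)\,.$$
The second factor is a totally positive unit of $H$. We have $\sum_iu_i=1$, and $u_i>_S\omega_i>_S\half$ for $S$ of type $i$. So this is a system of weights.

Let $\mf P$ be a prime ideal of $H$ containing $h_{ij}$. We compute in its residue field, which is real. There $u_i=u_j=\half$, so $\omega_i\omega_j\neq 0$ and $u_l=\omega_l=0$ for $l\neq i,j$. Hence
$$0=(u_i-u_j)\theta_{ij}=(\omega_i-\omega_j)\theta_{ij}+2\omega_i\omega_j\theta_{ij}^2\,.$$
Both terms on the right are sums of squares, so $\theta_{ij}\in\mf P$. This proves the claim, with $p=\prod_{i<j}p_{ij}$.

Choose $x_l\in\Lambda_l^A$ by Lemma \ref{L:gp} for $Y$, with $\rho=1$ and $e=d-1=n-2$. Fix a pair $\{i,j\}$, and let $J$ be the ideal of $A$ generated by $p$ and the $s_l$ with $l\neq i,j$. Then $J\subseteq\sqrt{I_{ij}}$. The closed fibre of $A/J$ is finite, and $s_is_j$ has no zero on it. By \eqref{split}, $A/J$ is a product of henselian local rings with residue field $k$ or $k(\sqrt{-1})$ and of a ring with empty closed fibre. Since $s_is_j$ is a sum of squares in $A$, it is the square of a unit in each local factor. The idempotent of the last factor maps into every maximal ideal of $H/\sqrt{I_{ij}}$, hence to zero. So $s_is_j$ is the square of a unit in $H/\sqrt{I_{ij}}$, and Proposition \ref{P:glue} applies.
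\end{proof}

\section{Valuations and minimal forms of large dimension}

We write $\Ch(Z)$ for the Chow ring modulo $2$ of a smooth variety $Z$. In this section, $0$ counts as a square.

\begin{prop}\label{P:count}
Let $K$ be a field with a real valuation $v$ such that $vK\neq 2vK$, and let $k$ be its residue field. Let $Z$ be a product of projective spaces over $\qq$ of dimension $n-2\geq 1$, and let $r\geq 1$. Let $T_1,\dots,T_n$ be nonzero multihomogeneous polynomials on $Z$ of even multidegree, with coefficients in $\qq[Y_1,\dots,Y_r]$, whose values at real arguments are nonnegative. View $T_i$ as a section of $\mc L_i^{\otimes 2}$, and let $l_i\in\Ch(Z)$ be the class of the line bundle $\mc L_i$. Assume that there is a set $\mc P$ of pairs $\{i,j\}$ with the following properties:
\begin{enumerate}[$(i)$]
\item In $\Ch(Z)[X]$, the polynomial $\sum_{\{i,j\}\in\mc P}\prod_{m\neq i,j}(X+l_m)$ is constant and equal to the class of a point.
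\item If $\{i,j\}\in\mc P$, if $L/k(Y_1,\dots,Y_r)$ has odd degree and $P\in Z(L)$, then $T_i(P)T_j(P)$ is not a square in $L$.
\end{enumerate}
Then there is a minimal form of dimension $n$ over the rational function field in $n-2+r$ variables over $K$.
\end{prop}
\begin{proof}
Choose $\pi\in K^\times$ with $v(\pi)>0$ and $v(\pi)\notin 2vK$, and choose distinct $c_\alpha\in\qq$ for $\alpha\in\mc P$. Let $E=K(U,Y_2,\dots,Y_r)$ and $Y_1=\pi^{-1}\prod_\alpha(U-c_\alpha)$. Let $E_\alpha$ be the henselization of $E$ at the Gauss extension of $v$ with respect to $(U-c_\alpha)/\pi,Y_2,\dots,Y_r$. Its value group is $vK$, and its residue field is the rational function field over $k$ in the residues of $Y_1,\dots,Y_r$.

There are $b_1,\dots,b_n\in E^\times$ with sum $0$ such that, for each $\alpha=\{i,j\}\in\mc P$,
\begin{equation}\label{local}
b_i\text{ is a unit, and }-b_ib_j\text{ and all }\pi b_m\text{ with }m\neq i,j\text{ are squares in }E_\alpha\,.
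\end{equation}
Indeed, by the Chinese Remainder Theorem we can take them in $\qq[\pi,U]$ with $b_i\equiv 1$, $b_j\equiv -1-(n-2)\pi$ and $b_m\equiv\pi$ modulo $(U-c_\alpha)^2$. The form $\psi$ of Proposition \ref{P:iso} then becomes $(n-2)\times\la\pi\ra$ over each $E_\alpha$.

Let $F=E(Z)$ and $t_i=T_i/\sigma_i^2$, where $\sigma_i$ is a nonzero section of $\mc L_i$. By Artin's solution of Hilbert's 17th Problem, $t_i\in\Sig(F)$. Suppose that $\vf=\la b_1t_1,\dots,b_nt_n\ra$ is not minimal. By Proposition \ref{P:iso}, there is a nonzero value $c=\sum b_it_iy_i^2$ of $\vf$ such that $\pi c$ is a sum of squares in $E_\alpha(Z)$ for every $\alpha$.

By resolution of indeterminacies, there are a birational morphism $Z'\to Z_E$ with $Z'$ smooth and projective, a line bundle $\mc M$ on $Z'$ and a rational section $\sigma$ of $\mc M$ such that the $x_i=y_i\sigma/\sigma_i$ are regular sections of $\mc M\otimes\mc L_i^{-1}$ without common zero. Note that $\sum b_iT_ix_i^2=c\sigma^2$.

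We pull $(i)$ back to $Z'$ and substitute the class of $\mc M$ for $X$. It follows that, for some $\alpha=\{i,j\}\in\mc P$, the top Chern class of $\bigoplus_{m\neq i,j}\mc M\otimes\mc L_m^{-1}$ has odd degree. This class is represented by a zero-cycle on the common zero set of the $x_m$ with $m\neq i,j$; see \cite[\S 14.1]{Ful98}. That set therefore has a point $P$ over an extension $L/E_\alpha$ of odd degree. The residue degree and the ramification index of $L/E_\alpha$ are odd. So the valuation $v$ of $L$ is real, and $v(\pi)\notin 2vL$.

Trivializing the bundles near $P$ turns $\sum b_mT_mx_m^2$ into a regular function $c'$, and $\pi c'$ is a sum of squares in $L(Z')$. Since $P$ is smooth and $L$ is real, $\pi c'(P)$ is a sum of squares in $L$. Thus $c'(P)=0$ or $v(c'(P))\notin 2vL$.

On the other hand, $c'(P)$ is a value of $b_i\la T_i(P),-T_j(P)\ra$ at a nonzero vector. Choose homogeneous coordinates for the image of $P$ in each factor of $Z$ that are integral and include a unit. By $(ii)$, this binary form is then unimodular with anisotropic residue form. Hence $c'(P)\neq 0$ and $v(c'(P))\in 2vL$, a contradiction.
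\end{proof}

For $n=3$ we need a curve of even genus over $k(Y)$ without points of odd degree. We degenerate to an inseparable double cover, an idea familiar from \cite{Kol95}. We then use logarithmic derivatives, as in the theory of Zariski surfaces \cite{BL87}.

\begin{lem}\label{L:sextic}
The polynomial
$$\delta=YX^6+X+Y^3+2(1+X^6)(1+Y^4)$$
is positive on $\rr^2$. Let $k$ be a field of characteristic $0$ and $L/k(Y)$ an extension of odd degree. Then the binary sextic form obtained by homogenizing $\delta$ in $X$ takes no square value on $\pp^1(L)$.
\end{lem}
\begin{proof}
Positivity follows from $|Y|,|Y|^3<1+Y^4$ and $|X|<1+X^6$.

Extend the $2$-adic valuation to $k$, with residue field $\kappa$, and take its Gauss extension to $k(Y)$. Some extension to $L$ has odd local degree. By Ostrowski's Lemma, its residue field $\bar L$ has odd degree over $\kappa(Y)$. It suffices to show that $YX^6+X+Y^3$ takes no square value on $\pp^1(\bar L)$. The derivation $d/dY$ extends to $\bar L$ and vanishes on squares. We denote it by a prime. The value at infinity is $Y$, which is not a square.

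Suppose that $Yx^6+x+Y^3$ is a square for some $x\in\bar L$. Then $x'=x^6+Y^2$. Let $f\in\kappa[X,Y]$ be irreducible with $f(x,Y)=0$. Its degree in $X$ is odd. Consider the derivation $\partial=(X^6+Y^2)\partial_X+\partial_Y$, which satisfies $\partial^2=0$. Since $\partial f$ vanishes at $(x,Y)$, we have $\partial f=gf$ with $g\in\kappa[X,Y]$. Comparing leading terms gives $g=X^5+g_4X^4+\dots+g_0$ with $g_m\in\kappa[Y]$.

From $\partial^2f=0$ we get $g^2=\partial g$. The coefficients of $X^8,X^6,X^4,X^2$ yield
$$g_4^2=g_3,\qquad g_3^2=g_1,\qquad g_2^2=Y^2+g_4',\qquad g_1^2=Y^2g_3+g_2'\,.$$
Thus $g_4^8+Y^2g_4^2=g_2'$. If $g_4$ has degree $e\geq 1$, then the left side has degree $8e$, whereas $\deg g_2\leq e$. If $g_4$ is constant, then $g_2=Y$ and $g_4^8+Y^2g_4^2=1$. Both cases are impossible.
\end{proof}

\begin{thm}\label{T:lower}
Let $K$ be a real field. Let $F$ be the function field of a smooth projective integral $K$-variety $V$ of dimension $d$ that has a closed point of odd degree. Set $d'=d+1$ if $K$ has a real valuation whose value group is not $2$-divisible, and $d'=d$ otherwise. Then there is a minimal form of dimension $n$ over $F$ in each of the following cases:
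\begin{enumerate}[$(1)$]
\item $n=3\leq d'$.
\item $n=2^\mu\leq d'$ with $\mu\geq 2$.
\item $n=2^\mu+2^\nu\leq d'-\mu$ with $\mu>\nu\geq 0$.
\end{enumerate}
\end{thm}
\begin{proof}
Blow up a closed point of odd degree $e$. Subtracting the exceptional divisor from a large even multiple of an ample divisor of $V$ gives a very ample divisor whose degree is congruent to $e$ modulo $2$. A general linear projection now exhibits $F$ as an extension of odd degree of $K(X_1,\dots,X_d)$. By Corollary \ref{C:odd}, it suffices to treat rational function fields in the least admissible number of variables. If $d'=d$, we replace $K$ by $K(X_1)$ with its $X_1$-adic valuation. So it suffices to provide the data for Proposition \ref{P:count}, with $r=1$ in cases $(1)$ and $(2)$ and $r=\mu+1$ in case $(3)$. We set $\tau_m=1+Y_m^2$.

$(1)$ Take $Z=\pp^1$, the polynomials $1,\tau_1,\delta(X,Y_1)$, and $\mc P=\{\{1,2\},\{1,3\}\}$. Then $(i)$ holds because $l_2+l_3$ has odd degree, and $(ii)$ holds by Lemma \ref{L:sextic}.

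For the other cases we use a classical identity. Let $W$ be the $\mathbb F_2$-span of variables $h_1,\dots,h_e$. The polynomial $\prod_{l\in W}(X+l)$ is additive in $X$, so its derivative is constant. Together with Moore's determinant formula, this gives
\begin{equation}\label{moore}
\sum_{l\in W}\ \prod_{l'\in W\setminus\{l\}}(X+l')=\prod_{l\in W\setminus\{0\}}l=\det\big(h_i^{2^{j-1}}\big)_{1\leq i,j\leq e}\,.
\end{equation}
Let $Z_e=\pp^1\times\pp^2\times\pp^4\times\dots\times\pp^{2^{e-1}}$, which has dimension $2^e-1$. If the $h_i$ are the hyperplane classes of its factors, then only the diagonal term of the determinant survives, and this is the class of a point. Likewise, the square of the determinant is the class of a point on $\pp^2\times\pp^4\times\dots\times\pp^{2^e}$.

$(2)$ Take $Z=\pp^2\times\dots\times\pp^{2^{\mu-1}}$. Let $q_i$ be the sum of the squares of the coordinates of the $i$th factor. For $\epsilon\in\{0,1\}^{\mu-1}$ we take the two polynomials $q^\epsilon=\prod q_i^{\epsilon_i}$ and $\tau_1q^\epsilon$, and we let them form a pair in $\mc P$. Then $(i)$ is the square of \eqref{moore}. In $(ii)$, the field $L$ is real, so $q^\epsilon(P)\neq 0$, and $\tau_1$ is not a square in $L$.

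$(3)$ Take $Z=Z_\mu\times Z_\nu$, and let $\gamma=\la 1,\tau_1\ra\otimes\dots\otimes\la 1,\tau_\mu\ra$. The form $\gamma\perp-\tau_{\mu+1}\gamma$ is anisotropic over $k(\sqrt{-1})(\!(\tau_1)\!)\dots(\!(\tau_{\mu+1})\!)$. Hence it is anisotropic over $k(Y_1,\dots,Y_{\mu+1})$ and over all its extensions of odd degree.

Both factors of $Z$ have dimension less than $2^\mu$. So each line bundle $\OO(\epsilon)$ on one of them, with all entries of $\epsilon$ in $\{0,1\}$, has a tuple $f_\epsilon$ of $2^\mu$ sections over $\qq$ without common zero. We take the $2^\mu$ polynomials $\gamma(f_\epsilon)$ on $Z_\mu$ and the $2^\nu$ polynomials $\tau_{\mu+1}\gamma(f_\epsilon)$ on $Z_\nu$. Let $\mc P$ consist of all pairs with one member from each group. Then $(i)$ is the product of two instances of \eqref{moore}, and $(ii)$ follows from the anisotropy just noted.
\end{proof}

\begin{proof}[Proof of Theorem A]
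The upper bounds are Theorems \ref{T:d+1} and \ref{T:d}. Every real field satisfies $w\geq 2$, and the other equalities follow from cases $(1)$ and $(2)$ of Theorem \ref{T:lower}. In the situation of $(b)$, a smooth projective model of $F$ has a closed point with real residue field, by the Artin--Lang Theorem. We saw before Theorem \ref{T:d} that the degree of such a point is odd.
\end{proof}

\begin{ex}\label{E:three}
Let $F=\rr(\!(t)\!)(U,X)$. Set $Y=U(U-1)/t$, $b_2=(U-1)^2+t$ and $b_3=U^2+t$. With $b_1=-b_2-b_3$, $\pi=t$, $c_{\{1,2\}}=0$ and $c_{\{1,3\}}=1$, condition \eqref{local} holds. Hence
$$\vf=\la -b_2-b_3,\ b_2(1+Y^2),\ b_3\,\delta(X,Y)\ra$$
is minimal over $F$, and thus also over $\rr(t,U,X)$. The form $\vf\perp\la\det\vf\ra$ is torsion, as all its signatures vanish. It is not strongly balanced. Otherwise $\vf$ would be isotropic over $F(\sqrt s)$ for some $s\in\Sig(F)$, and so would contain a form similar to $\la 1,-s\ra$.

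Every sum of squares in $F$ is a sum of $4$ squares, by \cite[Cor.~1.5]{BDGMZ23}. Since $F(\sqrt{-1})$ is a $C_3$-field, the fourth power of the fundamental ideal of the Witt ring of $F$ is torsion-free, by \cite[Cor.~35.27]{EKM08}. As $w(F)=3$, this field gives positive answers to \cite[Questions 2.9 and 2.10]{AB26}.
\end{ex}

\section{Function fields over the real numbers}

Cohomology is now taken with coefficients in $\mathbb F_2$, and $MO$ denotes unoriented (co)bordism. Let $P$ be a compact nonsingular real algebraic set. A class in $MO_*(P)$ is \emph{algebraic} if it is represented by a regular map from a compact nonsingular real algebraic set. We need the following classical results.

\begin{enumerate}[(T1)]
\item The natural map $MO^*\to H^*$ has a natural additive section $\sigma$ \cite{Tho54}. For a closed manifold $P$ and a compact subpolyhedron $B$, there is a duality $MO^q(P,B)\simeq MO_{\dim P-q}(P\setminus B)$, natural in $B$ \cite{Ati61}.
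\item All bordism classes of a product of real Grassmannians are algebraic, because its homology is generated by algebraic subsets \cite[Lemma 2.7.1]{AK92}.
\item Let $N\to P$ be a smooth map from a closed manifold whose bordism class is algebraic. Then $N$ can be identified with a nonsingular real algebraic set carrying a regular map to $P$ that approximates the given one as closely as prescribed. This is the relative Nash--Tognoli Theorem; see \cite[Prop.~4.1]{BT80} or \cite[Theorem 2.8.4]{AK92}.
\end{enumerate}

Let $X$ be a closed smooth manifold of dimension $d$ with total Wu class $\mathsf v$. On the cohomology of any pair of spaces over $X$, we consider the operator $\Theta=\mathsf v\cdot\Sq^{-1}$, where $\Sq$ is the total Steenrod square. Let $\Theta^i$ be its component of degree $i$. These operators, and the following relations, go back to Brown and Peterson \cite{BP64}.

\begin{lem}\label{L:wu}
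Let $C$ be a compact subpolyhedron of a finite covering of $X$. If $q+2i>d$, then $\Theta^i$ vanishes on $H^q(C)$.
\end{lem}
\begin{proof}
A class $y\in H^q(C)$ extends to an open neighbourhood $U$ of $C$. For $z\in H_c^{d-q-i}(U)$, Wu's formula gives
$$\la\Theta^i(y)\,z,[U]\ra=\la\Sq(\Sq^{-1}(y)\,z),[U]\ra=\la y\,\Sq^i(z),[U]\ra\,.$$
This is zero because $i>\deg z$. By Poincar\'e duality, $\Theta^i(y)=0$.
\end{proof}

\begin{thm}\label{T:binary}
Let $\mu>\nu\geq 1$, and let $F/\rr$ be a real field extension of transcendence degree $d\leq 2^\mu+2^{\nu+1}-3$. Then $w(F)\leq 2^\mu+2^\nu$.
\end{thm}
\begin{proof}
We may assume that $F/\rr$ is finitely generated. Set $m=2^\mu+2^\nu$, and suppose that $\vf$ as in \eqref{shape} is minimal with $n>m$. Write $t_i=\sum_ly_{il}^2$. Let $X$ be the real locus of a smooth projective model of $F$ on which $(b_1:\dots:b_n)$ and all $(y_{i1}:y_{i2}:\dots)$ define morphisms. The weights $\omega_i$ are regular functions on $X$.

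Let $\mc L_i$ be the line subbundle of a trivial euclidean bundle on $X$ that is generically spanned by $(y_{i1},y_{i2},\dots)$. Let $P\to X$ be the bundle of lines in $\mc L_1\oplus\dots\oplus\mc L_n$, and let $\zeta\in H^1(P)$ be the class of the tautological line bundle. Consider the compact semialgebraic set
$$B=\{(x_1:\dots:x_n)\in P\mid\omega_i\geq\half\text{ for every $i$ with }x_i\neq 0\}\,.$$
We will find a multisection of $P\to X$ of odd degree that avoids $B$.

We first show that
$$\gamma=\Theta^{2^\nu-1}\Theta^{2^\mu-2}(\zeta^3)\in H^m(P)$$
vanishes on $B$. A point of $B$ has at most two nonzero coordinates. The points with exactly one form a closed subset $B_1$, which is the disjoint union of copies of the sets $\{\omega_i\geq\half\}\subseteq X$. The complement $B\setminus B_1$ is $C\times\rr_{>0}$, where $C$ is the disjoint union, over $i<j$, of the unit sphere bundles of $\mathsf{Hom}(\mc L_i,\mc L_j)$ over $\{\omega_i=\omega_j=\half\}$. So $B_1$ and $C$ are compact subpolyhedra of finite coverings of $X$. The suspension isomorphism $H^{q+1}(B,B_1)\simeq H^q(C)$ is $H^*(X)$-linear and commutes with $\Sq$, hence with $\Theta$.

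Since $3+2(2^\mu-2)>d$, Lemma \ref{L:wu} shows that $\Theta^{2^\mu-2}(\zeta^3)$ vanishes on $B_1$. Its restriction to $B$ therefore comes from $H^{2^\mu+1}(B,B_1)\simeq H^{2^\mu}(C)$. Since $2^\mu+2(2^\nu-1)>d$, the operator $\Theta^{2^\nu-1}$ vanishes on this group. Thus $\gamma|_B=0$.

On a fibre of $P\to X$ we have $\Theta=\Sq^{-1}$ and $\Sq^{-1}(\zeta)=\zeta+\zeta^2+\zeta^4+\cdots$. Hence, on a fibre,
$$\Theta(\zeta^{1+2^e})=\sum_{i\geq 0,\ j\geq e}\zeta^{2^i+2^j}\,.$$
Taking $e=1$ and then $e=\mu$, we see that $\gamma$ restricts to $\zeta^m$. So $\gamma'=\gamma\zeta^{n-1-m}\in H^{n-1}(P)$ is zero on $B$ and nonzero on every fibre.

The class $\gamma'$ is a polynomial in $\zeta$ and the Stiefel--Whitney classes of $X$. Hence $\gamma'=\Phi^*(\gamma_0)$ for a class $\gamma_0$, where $\Phi:P\to G$ is the regular map to a product of two Grassmannians given by the tautological line bundle and the tangent bundle of $X$. By (T2), the dual of $\sigma(\gamma_0)$ is represented by a regular map to $G$. A general translate of this map under the orthogonal groups is transversal to $\Phi$. The fibre product with $P$ then shows that the dual of $\sigma(\gamma')=\Phi^*\sigma(\gamma_0)$ in $MO_d(P)$ is algebraic.

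As $\sigma(\gamma')$ vanishes on $B$, by (T1) its dual is also represented by a smooth map $N\to P$ that avoids $B$. By (T3), we may assume that $N$ is a compact nonsingular real algebraic set and that the map is regular. Since $\gamma'$ is nonzero on the fibres, a general point of $X$ has an odd number of preimages in $N$. Nonreal preimages occur in pairs. Hence $N$ has an irreducible component $N'$ whose function field $F'$ is an extension of $F$ of odd degree.

The map $N'\to P$ is generically given by a nonzero vector $(x_1,\dots,x_n)$ over $F'$. The squared length $s_i$ of $x_i$ lies in $t_iF'^2$. By Corollary \ref{C:odd}, $\vf$ is minimal over $F'$. Proposition \ref{P:place} therefore gives $\xi\in M(F')$ such that $\xi(\omega_j)\geq\half$ for every $j$ with $\xi(s_j/(s_1+\dots+s_n))\neq 0$. Since $N'$ is compact, its coordinate functions lie in $H(F')$, and their values under $\xi$ define a point of $N'$. The image of this point in $P$ lies in $B$, a contradiction.
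\end{proof}

\begin{proof}[Proof of Theorem B]
Let $m=\beta(d+2)$. If $m\geq d+1$, then $w(F)\leq m$ by Theorem \ref{T:d+1}. Otherwise $m+1$ has at least three nonzero binary digits, so $m=2^\mu+2^\nu$ with $\mu>\nu\geq 1$. The maximality of $m$ gives $d+2<2^\mu+2^{\nu+1}$, and Theorem \ref{T:binary} yields $w(F)\leq m$.

The stated equality follows from Theorem \ref{T:binary} and case $(3)$ of Theorem \ref{T:lower}. Any $d\leq D$ that it does not cover lies between $m-2$ and $m+\log_2m$ for some $m\leq D+2$ with at most two nonzero binary digits. There are $O((\log D)^2)$ such $m$.
\end{proof}

In particular, the quotient $w(\rr(X_1,\dots,X_d))/d$ has lower limit $\frac34$ and upper limit $1$ as $d\to\infty$. We close with the cases that our arguments do not decide.

\begin{qu}
What is $w(\rr(X_1,\dots,X_d))$ for the remaining values of $d$? The first is $d=5$, where the answer is $4$ or $5$.
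\end{qu}

\begin{qu}
Is there a constant $c$ such that $w(F)\leq\beta(d+c)$ for every real field $F$ of transcendence degree $d$ over a hereditarily pythagorean field?
\end{qu}

\begin{qu}
Let $K$ be hereditarily pythagorean with exactly two orderings, and assume that all its real valuations have $2$-divisible value group. Is $w(F)=2$ for every real extension $F/K$ of transcendence degree $2$?
\end{qu}

For every other hereditarily pythagorean field $K$ or transcendence degree $d\geq 1$, Theorems A and \ref{T:lower} decide whether all torsion forms over all real extensions of $K$ of transcendence degree $d$ are strongly balanced.

\end{document}
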